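\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{The trace fields of tangle fillings and gluings of hyperbolic $3$-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a finiteness theorem for trace fields in families of hyperbolic $3$-manifolds of unbounded volume. Fix a finite volume hyperbolic $3$-manifold $N$ whose boundary is totally geodesic and consists of four-punctured spheres and once-punctured tori. Glue some boundary components in pairs, by arbitrary maps, and fill the others with rational tangles. Once finitely many tangles are excluded, we find that the trace of each element of $\pi_1(N)$ has bounded height, that a definite proportion of the places of the invariant trace field are complex, and that only finitely many of these manifolds have a given number of complex places. In particular, only finitely many have a trace field of given degree and only finitely many are quasi-arithmetic.
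\end{abstract}

\section{Introduction}

This paper concerns the problem of deciding which families of lattices $\Gamma$ in $PSL(2,\IC)$ have only finitely many members whose invariant trace field
\[ k\Gamma=\IQ(\{\tr^2\gamma:\gamma\in\Gamma\}) \]
is of a given degree. Some restriction is needed, since Chesebro and DeBlois \cite{CD} obtain infinitely many links with the same trace field by joining more and more copies of a tangle. The positive results closest to ours are these.

\begin{itemize}
\item There are finitely many arithmetic lattices of bounded covolume \cite{Bo}.
\item There are finitely many hyperbolic $3$-manifolds of bounded volume and bounded trace field degree. Jeon \cite{Je} proves this by showing that the Dehn fillings of a fixed manifold have bounded height.
\item For two-bridge links and once-punctured torus bundles the volume is unbounded, but every Galois conjugate of a suitable trace can be bounded directly. This is how the arithmetic examples are found in \cite{GMM,BMR}.
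\item There are finiteness theorems for {\em arithmetic} manifolds of bounded rank or bounded fibre genus \cite{BS,CLM,Ze}.
\end{itemize}

It is natural to ask whether Jeon's theorem survives when Dehn fillings are replaced by gluings along surfaces of negative Euler characteristic. The volume is then unbounded, and there is no longer a fixed cusped manifold to deform. We settle this question for acylindrical pieces and the two simplest such surfaces.

A {\em block} is a compact oriented $3$-manifold $N$, possibly disconnected, with a union $P\subset\partial N$ of annuli and tori, such that $N\setminus P$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. Equivalently, $(N,P)$ is an acylindrical pared manifold. The components of $\partial N\setminus P$ are the {\em faces}. We require that each face is a four-punctured sphere or a once-punctured torus, and that each component of $N$ has a face.

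A {\em closing} of $N$ is a connected finite volume hyperbolic manifold $M=\IH^3/\Gamma$ obtained by treating each face in one of two ways. It may be glued to another face by any orientation reversing homeomorphism. Or, if it is a sphere, it may be filled with a rational tangle, that is, a $2$-handle is attached along a simple closed geodesic, called the {\em slope} of the tangle. Only finitely many slopes have length less than a given number. Write $r_2(k\Gamma)$ for the number of complex places of $k\Gamma$ and $h$ for the absolute logarithmic Weil height. Our main result is the following.

\begin{theorem}\label{main}
Let $N$ be a block. There are $L,c>0$ such that the following hold for the closings $\IH^3/\Gamma$ of $N$ which use no slope of length less than $L$.
\begin{enumerate}
\item For each loop $\gamma$ in $N$, the height $h(\tr^2\gamma)$ is bounded independently of the closing.
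\item $r_2(k\Gamma)\geq c\,[k\Gamma:\IQ]$.
\item For each $R$, only finitely many of these manifolds have $r_2(k\Gamma)\leq R$.
\end{enumerate}
\end{theorem}

The gluing maps are unrestricted, and nothing is assumed about integrality of traces or the injectivity radius. For instance, if two $2$-string tangles with totally geodesic boundary are joined by an arbitrary four-string braid, then only finitely many of the resulting link complements have a trace field of given degree. A quasi-arithmetic lattice has $r_2=1$, so we also answer, for closings, the analogue of a question of Bogachev and Douba on Dehn fillings \cite{BD}.

\begin{corollary}\label{poly}
Let $\mathcal G$ be a simple $3$-connected four-valent planar graph, such as Conway's polyhedron $6^*$. There is a finite set $E$ of rational tangles with the following property. Among the hyperbolic link complements obtained by substituting rational tangles not in $E$ for the vertices of $\mathcal G$, only finitely many have an invariant trace field of given degree, or with a given number of complex places.
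\end{corollary}
\pf Andreev's theorem gives a right-angled ideal polyhedron with one face for each vertex and one for each region of $\mathcal G$. Its double along the faces of the second kind is a block, and these link complements are closings of it. \eop

The alternating links in Corollary \ref{poly} already have unbounded volume \cite{La}. We do not treat pieces containing essential annuli, as would be needed for Montesinos links, or faces of higher complexity. Thus we leave open the problem for all manifolds of bounded rank.

\medskip

Here is an outline of the proof. The characters of a sequence of closings converge to that of a Kleinian group $p$ of infinite covolume, usually geometrically infinite. Along the Farey tessellation of each face we find polynomials of large degree whose values on the sequence have small height. To exploit these we need an intersection number on the Zariski closure of the sequence to be positive, uniformly in the degree. We get this from the Bers slices which accumulate at $p$, together with a rigidity property of $p$. The use of Siu's inequality to bound heights is due to Habegger \cite{Ha}, and also underlies \cite{Je}. The perturbation of a metric to locate Galois conjugates is due to Szpiro, Ullmo and Zhang \cite{SUZ}.

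\section{The limit group.}

We treat the components of $N$ simultaneously, and write $\pi_1(N)$ for the fundamental group of any one of them. A {\em meridian} is the core of an annulus of $P$.

\subsection{Long slopes.}

\begin{lemma}\label{fill}
Let $M$ be a closing of $N$.
\begin{enumerate}
\item Fix $1\neq\gamma\in\pi_1(N)$. If the slopes used are long enough, then $\gamma\neq1$ in $\pi_1(M)$.
\item If the slopes used are long enough, then each glued face is quasi-Fuchsian in $M$.
\end{enumerate}
\end{lemma}
\pf Apply Thurston's Dehn surgery theorem to the double of $N$, giving each meridian a large order $l\geq3$. By Mostow rigidity, half of the result is a hyperbolic orbifold with compact totally geodesic boundary. Let $G$ be its group. For large $l$ the element $\gamma$ survives in $G$. Stabilisers of distinct boundary planes have finite intersection, so $G$ is hyperbolic relative to its cusp groups and its face groups \cite{Os1}.

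Let $H$ be the group of a sphere with four cone points of order $l$, and let $K$ be the normal closure of a slope $r$. We claim that the least translation length in $K\setminus\{1\}$ is the length of $r$. The group $H/K=\IZ_l*\IZ_l$ is that of the orbifold tangle. The surface $\IH^2/K$ is the boundary of its universal cover, so it is planar. Shortest closed geodesics on this surface are simple and meet pairwise at most once. By planarity they are disjoint. Hence such a geodesic covers a simple closed geodesic of $\IH^2/H$ which misses the cone points. A slope other than $r$ reads a cyclically reduced word of length at least two in $\IZ_l*\IZ_l$, and so has no nontrivial power in $K$. This proves the claim.

Thus for long slopes the kernels $K$ avoid any given finite subset of $G\setminus\{1\}$. Let $\bar G$ be the quotient of $G$ by these kernels. By Osin's filling theorem \cite[Theorem 1.1]{Os2}, $\gamma$ survives in $\bar G$. Moreover the cusp groups, the groups $H/K$ and the groups of the glued faces inject, and $\bar G$ is hyperbolic relative to them. In particular they form an almost malnormal family. Now $\pi_1(M)$ maps to the group of the graph of groups obtained by amalgamating the groups $\bar G$ along the glued faces. This proves (1), and by the loop theorem the glued faces are incompressible.

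By the theorem of Thurston and Bonahon \cite{Bon}, a glued face which is not quasi-Fuchsian is a virtual fibre or has an accidental parabolic. In the first case the pieces of $M$, cut along the glued faces, are $I$-bundles. A piece with no tangle is acylindrical. In a piece with a tangle the group of a glued face has infinite index in $\bar G$, as it has finite intersection with $H/K$. So this case does not occur. In the second case some piece contains an annulus from a non-peripheral curve $s$ on a glued face to the cusps. Then, in $\bar G$, the element $s$ is conjugate into a cusp group or commutes with a conjugate of a meridian. Both are excluded by almost malnormality, since $s$ has infinite order and commutes with no nontrivial torsion element of its face group. \eop

\subsection{Reduction to a sequence.}

The rest of the paper proves the following.

\begin{theorem}\label{seq}
Let $M_n=\IH^3/\Gamma_n$ be closings of $N$ in which the lengths of all the slopes used, if any, tend to infinity. Let $\rho_n:\pi_1(N)\to SL(2,\IC)$ come from a lift of the holonomy. Then, along a subsequence, $h(\tr\rho_n(\gamma))$ is bounded for each $\gamma$, and $r_2(k\Gamma_n)/[k\Gamma_n:\IQ]$ is bounded away from $0$.
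\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}.} Every trace is a polynomial in the traces of a fixed finite set of elements. So if no $L$ and $c$ satisfied (1) and (2), there would be a sequence contradicting Theorem \ref{seq}. Enlarge $L$ so that Lemma \ref{fill}(2) applies, and suppose $r_2(k\Gamma)\leq R$. By (2) the degree of $k\Gamma$ is bounded. By (1) and Northcott's theorem there are finitely many possibilities for the holonomy of each component of $N$, up to conjugacy. A gluing map must match two given quasi-Fuchsian characters. The mapping class group acts properly discontinuously on such characters, so there are finitely many possible gluing maps. Face groups have trivial centraliser in $PSL(2,\IC)$, so these data determine $\Gamma$ up to conjugacy. \eop

Now fix a sequence as in Theorem \ref{seq}. We pass to subsequences freely. We may assume that the pairing of the faces is fixed, and that each gluing map is either constant or runs through distinct isotopy classes. Gluing two faces preserves acylindricity, so we carry out the constant gluings once and for all. If no face remains there is nothing to prove. Otherwise we have a block, still called $N$, with faces $S_1,\ldots,S_m$, on each of which the gluing map or the slope leaves every finite set.

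\begin{lemma}\label{limit}
After conjugation, a subsequence of $\rho_n$ converges to a discrete faithful representation $\rho_\infty$ which is parabolic on $P$.
\end{lemma}
\pf For faithful representations this is Thurston's compactness theorem \cite{Th}. By Lemma \ref{fill}(1) each nontrivial element lies in only finitely many of the kernels, and this is enough for the proof by Morgan and Shalen. Indeed, a divergent sequence would give an action on an $\IR$-tree without a global fixed point, in which the groups of $P$ fix points. If $\alpha$ and $\beta$ fix an arc, then the usual argument with the Margulis lemma shows that $\langle\rho_n(\alpha),\rho_n(\beta)\rangle$ is elementary, hence abelian, for large $n$. Therefore $\alpha$ and $\beta$ commute. The group of an acylindrical pared manifold has no such action with abelian arc stabilisers \cite{MS}. The limit is discrete and faithful by the usual application of J{\o}rgensen's inequality, which again involves only finitely many elements at a time. \eop

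\section{Bounds along the Farey tessellation.}

\subsection{Markov maps.}

Identify the slopes on a face with the vertices of the Farey tessellation. A {\em Markov map} is a complex function $\phi$ on these vertices such that
\begin{equation}\label{markov}
x^2+y^2+z^2=xyz,\qquad z+z'=xy
\end{equation}
whenever $(x,y,z)$ and $(x,y,z')$ are its values on two adjacent triangles. It is determined by its values on a base triangle $T_0$, that is, by a point of the surface
\[ \mathcal S=\{(x,y,z)\in\IC^3: x^2+y^2+z^2=xyz\}. \]
We recall the following from \cite{Bow} and \cite[Chapter 2]{ASWY}. Up to finitely many choices of sign, Markov maps parametrise the component of the type-preserving characters of a face which contains the discrete faithful ones. The trace of a slope $s$ is $\pm\phi(s)$ on a torus and $\pm(2-\phi(s)^2)$ on a sphere, and a slope killed by a tangle has $\phi=0$. The torus group and the sphere group of one Markov map are commensurable. Let $\QF\subset\mathcal S$ be the open set of quasi-Fuchsian points.

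Let $y_n\in\overline\IQ^{\,\nu}$ have as its coordinates a finite set of traces generating the character rings of the components of $N$, and the values on $T_0$ of the Markov map of each face, all taken for $\rho_n$. We may assume that $y_n\to p$, a point representing $\rho_\infty$. We may also assume that $(y_n)$ is {\em generic} in an irreducible affine variety $Z$ over $\overline\IQ$. This means that $y_n\in Z$ for all $n$, and each proper subvariety contains $y_n$ for only finitely many $n$. Then $p\in Z(\IC)$. Let $\pi_j:Z\to\mathcal S$ be the projection belonging to $S_j$ and put $p_j=\pi_j(p)$. The Markov map at $p_j$ has no zeros, as $\rho_\infty$ is discrete and faithful.

\subsection{A bound at every place.}

Given a slope $r$, let $e_1,e_2,\ldots$ be, in order, the Farey edges which separate the interior of $T_0$ from $r$ and do not end at $r$. A vertex common to two consecutive edges is a {\em pivot}. The next lemma is a form of Bowditch's escape argument \cite{Bow}.

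\begin{lemma}\label{pivot}
Let $|\cdot|$ be any absolute value, and suppose $|\phi|\leq B$ at $r$ and on $T_0$, where $B\geq1$. Then $|\phi(s)|\leq18B$ at each pivot $s$. If the absolute value is non-archimedean, then $|\phi(s)|\leq B$.
\end{lemma}
\pf The first equation of (\ref{markov}) gives
\begin{equation}\label{sub}
|z|\leq2\max(1,|x|)\max(1,|y|).
\end{equation}
Suppose an edge has values $x,y$ with $|x|,|y|\geq3$. One of the two opposite values, say $z$, has $|z|\geq|xy|/2>\max(|x|,|y|)$. Then $|xz-y|\geq2|z|$ and $|yz-x|\geq2|z|$. By induction every vertex strictly on that side of the edge has $|\phi|>\max(|x|,|y|)$.

Now let $s$ be common to $e_i$ and $e_{i+1}$, with $|\phi(s)|>18B$. By (\ref{sub}), one of these two edges has $|\phi|>3$ at its other end. So $|\phi|>B$ at all vertices strictly on one side of that edge. But one side contains $r$ and the other contains a vertex of $T_0$. This is a contradiction. In the non-archimedean case apply the result to $|\cdot|^k$ and let $k\to\infty$. \eop

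\subsection{Polynomials with values of small height.}

\begin{lemma}\label{test}
For each face $S_j$ there is a constant $C$, and there are polynomials $P_t\in\IZ[x,y,z]$ of degree at most $q_t$, where $q_t\to\infty$, with the following properties. Put $g_t=q_t^{-1}\log^+|P_t|$ on $\mathcal S$.
\begin{enumerate}
\item For each $t$ we have $h(P_t(\pi_jy_n))\leq C(h(y_n)+1)$ for all large $n$.
\item For each $\epsilon>0$ there is a neighbourhood of $p_j$ on which $g_t\leq\epsilon$ for all large $t$.
\item For each compact $W\subset\QF$ there is $c_W>0$ such that $g_t\geq c_W$ on $W$ for all large $t$.
\end{enumerate}
In particular $p_j\notin\QF$.
\end{lemma}
\pf Let $\phi_n$ be the Markov map of $S_j$ at $y_n$. If $S_j$ is filled, let $r_n$ be the slope of the tangle, so that $\phi_n(r_n)=0$. If $S_j$ is glued, let $r_n$ be a vertex of the base triangle of the partner face, carried over by the gluing map. Then $\pm\phi_n(r_n)$ is a coordinate of $y_n$. In both cases we may assume that $r_n$ leaves every finite set, and that each edge $e_i$ for $r_n$ is eventually independent of $n$. This defines an infinite sequence of edges. Lemma \ref{pivot}, applied at every place, gives
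\begin{equation}\label{pv}
h(\phi_n(s))\leq h(y_n)+\log18,\qquad|\phi_n(s)|\leq B_0
\end{equation}
for every pivot $s$ of $r_n$. The second bound is for the usual absolute value, and $B_0$ is independent of $n$ because $y_n$ converges. In particular $|\phi|\leq B_0$ at $p_j$ for every pivot of the infinite sequence.

Represent the ends of $e_1$ by vectors $u_0,v_0$, so that the slopes beyond it are $au_0+bv_0$ with $a,b\geq0$. Set $q(au_0+bv_0)=a+b$. By (\ref{markov}), $\phi(s)$ is an integer polynomial of degree at most $q(s)$ in the values on $T_0$. There are two cases.

\medskip\noindent{\em The infinite sequence has infinitely many distinct pivots $s_1,s_2,\ldots$.} Take $P_t=\phi(s_t)$ and $q_t=q(s_t)$. Then (1) follows from (\ref{pv}). By (\ref{sub}) the function $\ell(s)=\log(2\max(1,|\phi(s)|))$ satisfies $\ell(u+v)\leq\ell(u)+\ell(v)$ for Farey neighbours $u,v$. The pivots $s_i$ and $s_{i+1}$ are neighbours, and later pivots are non-negative combinations of them. As $q$ is additive,
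\[ g_t\leq\max\Big(\frac{\ell(s_i)}{q_i},\frac{\ell(s_{i+1})}{q_{i+1}}\Big),\qquad t\geq i. \]
The right hand side is continuous, and tends to $0$ at $p_j$ as $i\to\infty$. This gives (2). The groups in a compact subset of $\QF$ are uniformly quasiconformally conjugate to a Fuchsian group. Hence the translation length of a slope $s$ is at least a fixed multiple of $q(s)$, which gives (3).

\medskip\noindent{\em The pivots are eventually equal to one vertex $u$.} Write $\phi(u)=\zeta+\zeta^{-1}$. Take the Chebyshev polynomial $P_t=\zeta^t+\zeta^{-t}$ in $\phi(u)$, and $q_t=tq(u)$. On $\QF$ we have $|\zeta|\neq1$, which gives (3). Let $\{u,w_0\},\ldots,\{u,w_a\}$ be the edges for $r_n$ which contain $u$, so that $a=a_n\to\infty$. Solving the linear recurrence (\ref{markov}) around $u$ gives
\begin{equation}\label{fan}
\phi(w_0)\phi(w_a)-\phi(w_1)\phi(w_{a-1})=\phi(u)^2\,\frac{\zeta^{a-1}-\zeta^{1-a}}{\zeta-\zeta^{-1}}.
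\end{equation}
Here $w_0$ is a pivot or a vertex of $T_0$, and $w_a$ is a pivot or spans a triangle with $u$ and $r_n$. So by (\ref{pv}) and (\ref{markov}), the left hand side of (\ref{fan}) at $y_n$ is bounded in modulus and has height $O(h(y_n)+1)$.

Since $\phi(u)\neq0$ at $p_j$, the bound on the modulus forces $|\zeta|=1$ at $p_j$. This gives (2). Next, $h(\zeta^b\pm\zeta^{-b})=2b\,h(\zeta)+O(1)$. So the bound on the height gives $(a_n-1)h(\zeta)=O(h(y_n)+1)$ at $y_n$. (This is trivial if $\phi_n(u)$ is $0$ or $\pm2$.) Thus (1) holds as soon as $a_n>t$. \eop

\section{Rigidity of the limit.}

\subsection{The ends.}

We use Minsky's classification \cite{Mi}, which applies to both kinds of face by commensurability. Let $\mathbb D$ be the Teichm\"uller space of a face, a disk. The conjugacy classes of discrete faithful type-preserving representations correspond bijectively to their pairs of end invariants $(X,Y)\in\overline{\mathbb D}\times\overline{\mathbb D}$, the diagonal of $\partial\mathbb D$ being excluded. The class $Q(X,Y)$ depends continuously on the pair, and is quasi-Fuchsian exactly when $X,Y\in\mathbb D$. A rational boundary point indicates a cusp and an irrational one a degenerate end. For fixed $Y$ the map $X\mapsto Q(X,Y)$ is holomorphic on $\mathbb D$. It is given by quasiconformal deformation, with small dilatation when $X$ moves a little.

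Let $M_\infty=\IH^3/\rho_\infty(\pi_1(N))$, and remove the cusps which correspond to $P$. By the theorems of Bonahon and Johannson \cite{Bon,CM}, what remains is a compact core homeomorphic to $N$, with a product $E_j$ attached along each face. The product $E_j$ lifts to one end of the cover belonging to $\pi_1(S_j)$. We list the invariant of this end second.

\begin{lemma}\label{ends}
We have $p_j=Q(X_j,\lambda_j)$ with $X_j\in\mathbb D$ and $\lambda_j\in\partial\mathbb D$. Every representation quasiconformally conjugate to $\rho_\infty$ is M\"obius conjugate to it.
\end{lemma}
\pf By acylindricity, a non-peripheral element of $\pi_1(S_j)$ is not conjugate into $P$. For the same reason it stabilises only one component of the preimage of $\bigcup E_i$ in $\IH^3$. Suppose $X_j$ were a rational boundary point. The corresponding cusp would lie in a second such component, stabilised by its parabolic element. Suppose $X_j$ were irrational. By the covering theorem \cite{Ca} that end would finitely cover an end of $M_\infty$, and a subgroup of finite index in $\pi_1(S_j)$ would stabilise a second component. Hence $X_j\in\mathbb D$, and then $\lambda_j\in\partial\mathbb D$ by Lemma \ref{test}.

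It follows that the conformal boundary of $M_\infty$ is a possibly empty union of thrice-punctured spheres. The last assertion is now Sullivan's rigidity theorem \cite{Su}. \eop

\subsection{Deformations which keep the end invariants.}

Near $p_j$ the surface $\mathcal S$ is smooth, and we identify its points with characters. The following is a version of Marden's stability theorem \cite{Mar} which allows degenerate ends.

\begin{lemma}\label{rigid}
Let $y$ run through a sequence in $Z(\IC)$ tending to $p$. Suppose that for each $j$ we have $\pi_jy=Q(X_j(y),\lambda_j)$ with $X_j(y)\to X_j$. Then eventually $y=p$.
\end{lemma}
\pf Choose representations $\rho_y\to\rho_\infty$ with these characters. They are parabolic on $P$. We construct a bi-Lipschitz diffeomorphism of $\IH^3$ conjugating $\rho_\infty$ to $\rho_y$. By Lemma \ref{ends}, the coordinates of $y$ then agree with those of $p$ up to sign, and the result follows.

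Cover $M_\infty$ by the rank two cusps, by the $E_j$ enlarged as follows, and by finitely many small balls. Lift a rank one cusp of $P$ to the horoball $\{(z,t):t\geq1\}$, with stabiliser generated by $z\mapsto z+1$. There is a lift of an end on either side of it. To these two lifts attach the regions $\Im z>-t$ and $\Im z<t$ respectively. We obtain an invariant cover of $\IH^3$. Modulo the group, its overlaps lie in a compact set together with the wedges $|\Im z|<t$. Take an equivariant partition of unity $\chi_\alpha$ which, high in each wedge, depends only on $\Im z/t$. Its gradients are bounded in the hyperbolic metric.

To each member of the cover we assign, equivariantly, a map $F_\alpha:\IH^3\to\IH^3$ conjugating $\rho_\infty$ to $\rho_y$ on its stabiliser. It suffices to do so for one member in each orbit. For a ball take the identity. For a rank two cusp take a map $(z,t)\mapsto(Az,t)$ with $A$ real linear, followed by a M\"obius map, both tending to the identity. For $E_j$ the hypothesis gives a quasiconformal conjugacy $w_j$ of the face groups, which tends to the identity with dilatation tending to $1$. Take its barycentric extension \cite[\S11]{DE}. This extension is conformally natural, and uniform convergence of boundary maps to the identity implies $C^1$ convergence of the extensions on compact sets. By compactness of normalised quasiconformal maps, each $F_\alpha$ is therefore $C^1$ close to an isometry on every unit ball, uniformly as $y\to p$.

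On each overlap the maps $F_\alpha$ are close to the same isometry. This is clear over the compact part. In a wedge, let $w$ be the boundary map on either side. After composing with a M\"obius map which tends to the identity, and is the same for both sides, we have $w(z+1)=w(z)+1$ and $w(0)\to0$. For $t\geq1$ the map $z\mapsto w(tz)/t$ has dilatation tending to $1$, fixes $\infty$, and moves both $0$ and $\lceil t\rceil/t\in[1,2]$ by at most $|w(0)|$. So it tends to the identity uniformly in $t$. By naturality both extensions are $C^1$ close to the identity throughout the wedge.

In the hyperboloid model let $F$ be $\sum\chi_\alpha F_\alpha$, rescaled to lie on the hyperboloid. Then $F$ conjugates $\rho_\infty$ to $\rho_y$, and its derivative is everywhere close to an isometry. By completeness $F$ is a covering map, hence a bi-Lipschitz diffeomorphism. \eop

\section{A plurisubharmonic barrier.}

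\subsection{Walls of Bers slices.}

A Bers slice is a hypersurface in $\mathcal S$, and this is the main point at which we use the type of the faces. A path of such slices plays the role of a slit in the plane. It lets us imitate the classical barrier $-\Re(1/\log(1/z))$ at the tip of a slit.

\begin{lemma}\label{wall}
There is a neighbourhood $O_j$ of $p_j$ in $\mathcal S$ and a holomorphic function $f_j$ on $O_j$ with the following properties.
\begin{enumerate}
\item The zeros of $f_j$ have the form $Q(X,\lambda_j)$, where $X\to X_j$ as the zero tends to $p_j$.
\item For each $\delta>0$ there is $b>0$ such that, for each $\eta>0$, there are a compact set $W_j\subset\QF$ and a pluriharmonic function $\psi_j\leq0$ on $O_j\setminus W_j$ with
\[ \psi_j(p_j)>-\eta,\qquad\psi_j\leq-b\ \mbox{ wherever }|f_j|\geq\delta. \]
\end{enumerate}
\end{lemma}
\pf Choose local coordinates $(\xi,\omega)$ centred at $p_j$ such that $\xi(Q(X,\lambda_j))$ is not constant. Take a small closed disk $D$ about $X_j$ in which this function vanishes only at $X_j$. Let $Y_\tau$, $0\leq\tau\leq1$, be a path close to $\lambda_j$, with $Y_1=\lambda_j$ and $Y_\tau\in\mathbb D$ for $\tau<1$. For small $(\xi,\omega)$ set
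\[ f^\tau(\xi,\omega)=\prod_X\big(\omega-\omega(Q(X,Y_\tau))\big), \]
the product being over the solutions $X\in D$ of $\xi(Q(X,Y_\tau))=\xi$, counted with multiplicity. By the argument principle $f^\tau$ is holomorphic on a fixed neighbourhood of $p_j$, and continuous in $\tau$. For $\tau<1$ its zeros lie in $\QF$, so $f^\tau(p_j)\neq0$. Choose a ball $O_j$ on whose closure $f^0$ has no zero, and multiply by a constant so that $|f^\tau|\leq1/e$ there. Then $f_j=f^1$ satisfies (1), and $f_j(p_j)=0$.

For $\sigma<1$ let $V_\sigma\subset\overline O_j$ be the union of the zero sets of $f^\tau$, $\tau\leq\sigma$. This is a compact subset of $\QF$. Off $V_\sigma$ we can continue a branch of $-\log f^0$ in the parameter $\tau$. This gives a holomorphic branch $\Lambda_\sigma$ of $-\log f^\sigma$, with $\Re\Lambda_\sigma\geq1$.

Given $\delta$, choose $\sigma_0<1$ with $|f^\tau-f^1|\leq\delta/2$ for $\tau\geq\sigma_0$. Let $V\subset\QF$ be a compact neighbourhood of $V_{\sigma_0}$. Then $|\Lambda_{\sigma_0}|\leq C_0$ on $\overline O_j\setminus V$ for some $C_0$. Where $|f^1|\geq\delta$ we have $|f^\tau/f^1-1|\leq1/2$ for $\tau\geq\sigma_0$. At such points outside $V$ it follows that $|\Lambda_\sigma|\leq C_0+3$ for every $\sigma\geq\sigma_0$. Put
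\[ b=(C_0+3)^{-2},\qquad W_j=V\cup V_\sigma,\qquad\psi_j=-\Re(1/\Lambda_\sigma). \]
Since $|\Lambda_\sigma(p_j)|\geq-\log|f^\sigma(p_j)|\to\infty$ as $\sigma\to1$, any $\sigma$ close enough to $1$ gives (2). \eop

\subsection{The barrier on $Z$.}

Let $P_{j,t}$, $q_{j,t}$ and $g_{j,t}$ be given by Lemma \ref{test} for $S_j$. We pull the functions back to $Z$ and put
\[ G_t=\sum_{j=1}^m g_{j,t}. \]

\begin{lemma}\label{bump}
Let $U$ be the intersection of $Z(\IC)$ with a sufficiently small ball about $p$. There are a neighbourhood $U_0\subset U$ of $p$ and a number $a>0$, both independent of $t$, with the following property. For all large $t$ there is a continuous plurisubharmonic function $G_t'$ on $Z(\IC)$ such that
\begin{enumerate}
\item $0\leq G_t'-G_t\leq1$, and $G_t'=G_t$ outside $U$;
\item on $U_0$ we have $G_t'-G_t\geq a$ and $dd^cG_t'\geq a\,dd^c|y|^2$.
\end{enumerate}
\end{lemma}
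\pf By Lemmas \ref{rigid} and \ref{wall}(1), $p$ is an isolated common zero on $Z$ of the functions $f_j\circ\pi_j$. So if the radius $R_0$ of the ball is small, there is $\delta>0$ with $\max_j|f_j\circ\pi_j|\geq\delta$ on $\partial U$. Take $b$ from Lemma \ref{wall}(2), valid for every $j$, and then take $W_j$ and $\psi_j$ for $\eta=b/(4m)$. Off the closed set $W=\bigcup\pi_j^{-1}(W_j)$ define, near $\overline U$,
\[ \Psi(y)=\sum_j\psi_j(\pi_jy)+\frac b2+\frac b4\cdot\frac{|y-p|^2}{R_0^2}. \]
Then $\Psi\leq b$ on $\overline U\setminus W$, $\Psi<0$ on $\partial U\setminus W$, and $\Psi(p)>b/4$.

Apply Lemma \ref{test}(3) to compact neighbourhoods of the $W_j$ in $\QF$. This gives $0<\epsilon<1/b$ such that $G_t\geq\epsilon b$ on a neighbourhood of $W$ for all large $t$. Put
\[ G_t'=\max(G_t,\epsilon\Psi)\ \mbox{ on }U\setminus W,\qquad G_t'=G_t\ \mbox{ elsewhere}. \]
As $G_t\geq0$, this function equals $G_t$ near $W\cup\partial U$. Thus it is continuous and plurisubharmonic, and satisfies (1). By Lemma \ref{test}(2) there is a neighbourhood $U_0\subset U\setminus W$ of $p$ on which $\Psi>b/4$, and $G_t\leq\epsilon b/8$ for all large $t$. On $U_0$ we have $G_t'=\epsilon\Psi$, and (2) follows. \eop

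\section{Height bounds and complex places.}

We can now prove Theorem \ref{seq}. Since $(N,P)$ is not an $I$-bundle, the image of $\rho_\infty$ preserves no plane. So there is $\gamma_0\in\pi_1(N)$ with $\tr^2\rho_\infty(\gamma_0)\notin\IR$. Let $d=\dim Z$. If $d=0$ then $y_n$ is constant. The heights are then bounded and every $k\Gamma_n$ contains one fixed non-real algebraic number, so we are done. Assume $d\geq1$, and choose $U$ in Lemma \ref{bump} so small that $\tr^2\gamma_0$ is nowhere real on $U$. Put
\[ c_1=a^d\int_{U_0}(dd^c|y|^2)^d>0. \]

Let $Z_t\subset\IP^\nu\times(\IP^1)^m$ be the closure of the graph of $(P_{1,t},\ldots,P_{m,t})$ over $Z$. Let $\mathcal A,\mathcal A_1,\ldots,\mathcal A_m$ be the hyperplane classes of the factors, restricted to $Z_t$, and set
\[ \mathcal L_t=\sum_j q_{j,t}^{-1}\mathcal A_j. \]
These classes are nef. We give them their standard adelic metrics, defined by the maximum of the coordinates. Then $\mathcal A$ has height function $h$, and $\mathcal L_t$ has Green function $G_t$ and height function
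\[ h_t(y)=\sum_j q_{j,t}^{-1}\,h(P_{j,t}(y)). \]
By Lemma \ref{test}(1) there are numbers $\epsilon_t\to0$ such that
\begin{equation}\label{small}
h_t(y_n)\leq\epsilon_t(h(y_n)+1)\qquad\mbox{for }n\geq n(t).
\end{equation}
Since $\deg P_{j,t}\leq q_{j,t}$, the class $m\mathcal A-\mathcal L_t$ is effective. Therefore
\begin{equation}\label{upper}
\mathcal L_t^{\,i}\cdot\mathcal A^{d-i}\leq m^i\deg Z,\qquad0\leq i\leq d.
\end{equation}

\subsection{The height is bounded.}

For large $t$ the function $G_t'$ defines another semipositive metric on $\mathcal L_t$. (It is a uniform limit of smooth semipositive metrics, as one sees by regularising the maxima.) The total mass of its Monge--Amp\`ere measure is $\mathcal L_t^{\,d}$. So Lemma \ref{bump}(2) gives
\[ \mathcal L_t^{\,d}\geq c_1. \]
Siu's inequality \cite[Theorem 2.2.15]{Laz} states that if $\mathcal D$ and $\mathcal E$ are nef and $\mathcal D^d>d\,\mathcal D^{d-1}\cdot\mathcal E$, then $\mathcal D-\mathcal E$ is big. Fix a rational number $\kappa$ with $0<\kappa<c_1/(d\,m^{d-1}\deg Z)$. By (\ref{upper}), $\mathcal L_t-\kappa\mathcal A$ is big for all large $t$. A multiple of it is then effective, so
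\[ h_t\geq\kappa h-C_t \]
outside a proper subvariety of $Z$. Fix one large $t$ with $\epsilon_t\leq\kappa/2$. As the sequence is generic, (\ref{small}) gives $\kappa h(y_n)\leq2C_t+\kappa$ for large $n$. Thus $h(y_n)$ is bounded, say by $H_0$. This is the first assertion of Theorem \ref{seq}.

\subsection{Many conjugates lie near $p$.}

Let $F\subset\IC$ be a non-real number field over which $Z$ is defined. We use Zhang's inequality \cite[Theorem 1.10]{Zh}. It states that if $\overline{\mathcal M}$ is an ample line bundle with a semipositive adelic metric on a projective variety of dimension $d$ over $F$, then every generic sequence satisfies
\[ \liminf_n h_{\overline{\mathcal M}}(y_n)\geq\frac{\overline{\mathcal M}^{\,d+1}}{(d+1)\,\mathcal M^d}. \]
Here heights and arithmetic intersection numbers are divided by $[F:\IQ]$.

For a rational number $0<\beta\leq1$ the class $\mathcal M=\mathcal L_t+\beta\mathcal A$ is ample, and $\mathcal M^d\leq(m+1)^d\deg Z$ by (\ref{upper}). Let $\overline{\mathcal M}_0$ carry the standard metrics. These are arithmetically nef, so $\overline{\mathcal M}_0^{\,d+1}\geq0$. Let $\overline{\mathcal M}$ be obtained by adding $\theta=G_t'-G_t$ to the Green function at the given complex place of $F$, and write $\mu=2/[F:\IQ]$. Then
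\[ \overline{\mathcal M}^{\,d+1}-\overline{\mathcal M}_0^{\,d+1}=\mu\sum_{i=0}^d\int_{Z_t(\IC)}\theta\;c_1(\overline{\mathcal M})^i\,c_1(\overline{\mathcal M}_0)^{d-i}\geq\mu\,a\,c_1. \]
Indeed, every term is non-negative, and Lemma \ref{bump}(2) bounds the term $i=d$ from below. Hence $\liminf h_{\overline{\mathcal M}}(y_n)\geq c_2$, where $c_2>0$ depends on neither $t$ nor $\beta$.

Let $\alpha_n$ be the proportion of the conjugates of $y_n$ over $F$ which lie in $U$. By (\ref{small}) and Lemma \ref{bump}(1), for large $n$,
\[ h_{\overline{\mathcal M}}(y_n)\leq\epsilon_t(H_0+1)+\beta H_0+\mu\alpha_n. \]
Taking $t$ large and $\beta$ small, we conclude that $\liminf\alpha_n>0$. An automorphism of $\overline\IQ$ which sends $y_n$ into $U$ sends $\tr^2\rho_n(\gamma_0)\in k\Gamma_n$ to a non-real number. Such automorphisms have Haar measure at least $\alpha_n/[F:\IQ]$ in the Galois group of $\overline\IQ$ over $\IQ$. Therefore
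\[ \frac{2r_2(k\Gamma_n)}{[k\Gamma_n:\IQ]}\geq\frac{\alpha_n}{[F:\IQ]}. \]
This completes the proof of Theorem \ref{seq}, and with it that of Theorem \ref{main}. \eop

\end{document}
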